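\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\MM{\mathbb{M}}
\renewcommand\SS{\mathbb{S}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\DeclareMathOperator\dist{dist}
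\DeclareMathOperator\supp{supp}
\DeclareMathOperator\esupp{ess\,supp}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Random waves in generic eigenfunctions]{Random waves in the eigenfunctions of generic convex domains and of generic metrics with an elliptic geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any closed manifold of dimension $n\geq2$. We show that a $C^\infty$-generic metric on $M$ with an elliptic closed geodesic has a sequence of Laplace eigenfunctions which, suitably normalized, converges locally in law to Berry's Gaussian random wave. The same holds for the Dirichlet eigenfunctions of a generic smooth strictly convex planar domain. These eigenfunctions approximate every solution of the Helmholtz equation at almost every point, their number of nodal domains obeys the Nazarov--Sodin asymptotics, and each compact connected hypersurface of $\RR^n$ occurs with positive density among their nodal components. The result covers generic metrics near the round sphere and near any flat torus, whose spectrum is simple.
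\end{abstract}

\maketitle

\section{Introduction}

Let $\MM$ be either a closed connected Riemannian manifold $(M,g)$ of dimension $n\geq2$ or a bounded planar domain $\Om$. We are interested in the real solutions of
\[
\De\psi=-\la\psi
\]
for large $\la$, with the Dirichlet condition in the case of a domain. Metrics and domains are always of class $C^\infty$. At the scale $h:=\la^{-1/2}$ an eigenfunction is close to a monochromatic wave, that is, to a solution of $\De\phi+\phi=0$ in $\RR^n$. To understand the small components of its nodal set one must know which monochromatic waves occur in this way, and how often.

Enciso, Peralta-Salas and Torres de Lizaur~\cite{EPT} proved that all of them occur on the round sphere and on the standard flat torus. From this property, called inverse localization, they obtained nodal components of arbitrary topology. Their argument needs eigenvalues of very high multiplicity, and they point out that it therefore breaks down on a general manifold. Later work followed the same pattern: inverse localization holds on arithmetic flat tori and on certain integrable and almost integrable polygons, while it fails on generic flat tori, on the disk and on almost every ellipse~\cite{EGP1,EGP2}.

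The question of frequency goes back to Berry~\cite{Be}. His model is the centered Gaussian field $\Phi$ on $\RR^n$ with covariance
\[
\EE\,\Phi(y)\Phi(y')=\cJ(|y-y'|):=\frac1{|\SS^{n-1}|}\int_{\SS^{n-1}}e^{i(y-y')\cdot\xi}\,d\si(\xi)\,,
\]
whose nodal set has been studied in depth~\cite{BS,NS16,SW,CS}. To compare an eigenfunction with $\Phi$, let $F\MM$ be the bundle of linear isometries $e:\RR^n\to T_x\MM$, with its natural probability measure $de$, and set
\[
\psi^{e}(y):=\psi\big(\exp_x(h\,ey)\big)\,.
\]
(On a domain we first cut $\psi$ off within distance $h$ of the boundary.) Following essentially~\cite{In,ABL}, we say that eigenfunctions $\psi_j$ with eigenvalues $\la_j\to\infty$ form a \emph{Berry sequence} if
\begin{equation}\label{berry}
\lim_{j\to\infty}\int_{F\MM}a(e)\,\big[F(\psi_j^e)-\EE F(\Phi)\big]\,de=0
\end{equation}
for all $a\in C_c(F\MM)$ and all bounded continuous $F:C^\infty(\RR^n)\to\RR$. We do not prescribe the $L^2$ norm of $\psi_j$. Berry sequences are known on round spheres, where one takes random spherical harmonics, and on the square torus and the square~\cite{Bo,BW,In,EGP2}. These examples again come from large eigenspaces. Without symmetry, Gaussian limits have been obtained for functions that are not eigenfunctions, such as random spectral sums~\cite{NS16} and propagated Lagrangian states~\cite{IV}.

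The purpose of this paper is to produce Berry sequences for generic geometries. There the spectrum is simple~\cite{Uh}, so each eigenfunction is determined up to a constant factor. We call a closed geodesic \emph{elliptic} if its multipliers (the eigenvalues of its linearized Poincar\'e map) are simple and have modulus one. The metrics on $M$ having such a geodesic form a nonempty open set $\cE(M)$. We write $\cC$ for the space of convex planar domains whose boundary has positive curvature. Both spaces carry the $C^\infty$ topology, and a property is \emph{generic} if it holds on a countable intersection of open dense sets.

\begin{theorem}\label{T.main}
Let $M$ be any closed connected manifold of dimension $n\geq2$. Then a generic metric in $\cE(M)$ has a Berry sequence of eigenfunctions. Likewise, a generic domain in $\cC$ has a Berry sequence of Dirichlet eigenfunctions.
\end{theorem}

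The proof replaces multiplicity by localization. Near an elliptic geodesic, or near a convex boundary, there are quasimodes which are $O(h^\infty)$ outside a set of small volume. We show that the tail of such a mode can be prescribed almost at will. If $w$ is a wave spread over all of $\MM$ and $B$ is large, we make the mode into an exact eigenfunction with tail close to $h^Bw$. The required change of geometry oscillates at a scale which is a power of $h$, but its amplitude is a far higher power of $h$, so it is small in any given $C^k$ norm. The outcome is a global form of inverse localization, in which $w$ is reproduced on most of $\MM$ at once.

This mechanism also marks the limits of the theorem. Our sequences may be very sparse, and their $L^2$ mass concentrates on sets of vanishing volume. It is in the rest of $\MM$ that they are of order one and Gaussian. Normalization has no effect on nodal sets, but Berry's conjecture proper concerns $L^2$-normalized eigenfunctions of chaotic systems, and we do not prove it. On negatively curved surfaces the localized modes that we use cannot exist~\cite{DJN}.

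Several ingredients are borrowed. The localized quasimodes are those of Lazutkin and Colin de Verdi\`ere~\cite{La93,CdV}, and moving an error along rays into a control region is the basic idea of geometric control~\cite{BLR}. The recent counterexamples to Yau's nodal upper bound~\cite{OA} start from special metrics with explicit eigenfunctions, use a random superposition to make the $1$-jet of a quasimode nonvanishing, correct the metric, and split the eigenvalue. Our last step on manifolds has the same outline. The main new point is the construction of a prescribed tail over most of the space, with no information on the dynamics away from the localized mode.

We close with two corollaries. The first lists consequences of~\eqref{berry}; for related implications see~\cite{In,GR}. Let $\nu_n:=\EE\,|D_0|^{-1}$, where $D_0$ is the nodal domain of $\Phi$ containing the origin. This is the Nazarov--Sodin constant, the mean number of nodal domains of $\Phi$ per unit volume.

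\begin{corollary}\label{C.nodal}
For a generic metric in $\cE(M)$, and for a generic domain in $\cC$, there are eigenfunctions $\psi_j$ with $\la_j\to\infty$ such that:
\begin{enumerate}
\item For almost every $x\in\MM$, every frame $e$ at $x$ and every monochromatic wave $\phi$, a subsequence of $\psi_j^e$ converges to $\phi$ in $C^\infty(\RR^n)$.
\item For each compact connected hypersurface $\Sigma\subset\RR^n$ there is $c_\Sigma>0$ such that, for large $j$, at least $c_\Sigma|\MM|\la_j^{n/2}$ regular components of $\psi_j^{-1}(0)$ are images of $\Sigma$ under embeddings $\RR^n\to\MM$.
\item The number of nodal domains of $\psi_j$ is $(\nu_n+o(1))|\MM|\la_j^{n/2}$, and $\nu_n>0$.
\end{enumerate}
\end{corollary}

Thus Courant's bound has the right order for these geometries. Previous lower bounds for the nodal count, as in~\cite{GRS,JZ}, rely on special structure and are far smaller. Since each nodal domain contains a critical point, (3) also confirms in $\cE(M)$, in all dimensions, Yau's expectation that the number of critical points is generically unbounded. For orientable surfaces this was proved by Gu and Yau~\cite{GY}.

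\begin{corollary}\label{C.ex}
Berry sequences exist for a generic metric on $\SS^n$ with sectional curvatures in $(\frac9{16},1)$, and for a generic metric in a neighborhood of any flat metric on $\TT^n$. The smooth metrics with simple spectrum and a Berry sequence are $C^1$-dense on every closed connected manifold of dimension $n\geq2$, and $C^2$-dense on $\SS^2$ and $\TT^2$.
\end{corollary}

Sections~\ref{S.man} and~\ref{S.dom} contain the global inverse localization theorems for manifolds and for domains. We deduce Theorem~\ref{T.main} and Corollary~\ref{C.nodal} from them in Section~\ref{S.main}. Section~\ref{S.final} discusses the set $\cE(M)$ and proves Corollary~\ref{C.ex}.

\section{A global inverse localization theorem on closed manifolds}\label{S.man}

Let $\cE_0\subset\cE(M)$ consist of the metrics whose closed geodesics are all nondegenerate, and which have an elliptic closed geodesic with nonresonant multipliers and nondegenerate Birkhoff twist. By the bumpy metric theorem~\cite{An} and the Klingenberg--Takens theorem~\cite{KT}, $\cE_0$ is dense in $\cE(M)$. In this section we fix $g\in\cE_0$ and put
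\[
P:=-h^2\De-1\,.
\]
The volume measure $\vol$ and the Liouville measure $\mu$ on $S^*M$ are normalized to have mass one, and $\|\cdot\|$ is the $L^2$ norm. We write $\pi:T^*M\to M$ for the projection, $\varphi_t$ for the Hamiltonian flow of $\frac12|\xi|^2$, $\cX$ for its generator, and $\Op$ for a semiclassical quantization~\cite{Zw}.

A \emph{diffuse wave} is a family $w=w_h$ of real linear combinations of eigenfunctions with eigenvalues at most $2h^{-2}$ such that, as $h\to0$,
\begin{equation}\label{diffuse}
\|Pw\|=O(h)\,,\qquad \langle\Op(a)w,w\rangle\to\int_{S^*M}a\,d\mu\quad\text{for all }a\in C_c^\infty(T^*M)\,.
\end{equation}
In particular $\|w\|\to1$.

\begin{theorem}\label{T.man}
Let $w$ be a diffuse wave. Fix an integer $k\geq3$ and $\ep>0$. There are a compact set $Z$ with $\vol Z<\ep$ and a sequence $h\to0$ along which one can find metrics $g_h$ conformal to $g$, and eigenfunctions $\psi_h$ of $g_h$ with simple eigenvalue $h^{-2}$, such that
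\[
\|g_h-g\|_{C^k}=O(h)\,,\qquad\|\psi_h-w_h\|_{L^2(M\setminus Z)}<\ep\,.
\]
\end{theorem}

The eigenfunction will be a sum of layers, each much fainter than the previous ones, whose errors lie where the previous layers are not too small. The first layer is a localized quasimode. It feeds a system of thin beams that have small total volume but are quickly crossed by most geodesics (Proposition~\ref{P.grating}). These beams feed an approximation of $w$ (Proposition~\ref{P.repair}). Two more layers remove the singular zeros, after which the whole error can be absorbed in the metric (Proposition~\ref{P.exact}).

All functions below depend on $h$. A family $u$ is \emph{tempered} if each of its $C^l$ norms is bounded by a power of $h^{-1}$, and \emph{negligible} if each is $O(h^\infty)$. Its essential support $\esupp u$ is the complement of the set of points near which it is negligible. By interpolation, a tempered family which is $O(h^\infty)$ in $L^2$ of an open set has no essential support there. For real $u$ we set
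\[
\rho_u:=u^2+|\nabla u|^2\,,
\]
and we call $u$ \emph{transverse} on a set $T$, possibly depending on $h$, if there is $\kappa$ such that $\rho_u\geq h^\kappa$ on $T$ for all small $h$.

We shall use Maslov's canonical operator~\cite{MF,Du}. Let $\La\subset S^*M$ be an embedded Lagrangian submanifold of $T^*M$ with a smooth positive $\cX$-invariant density. The operator $\cK$ sends compactly supported sections of a flat Hermitian line bundle over $\La$, whose holonomy depends on $h$, to functions on $M$. If $\La$ is simply connected, the sections are functions. If $\La=\RR^n/2\pi\ZZ^n$, they are the products of $e^{i\be\cdot\te}$ by periodic functions, for some $\be=\be(h)\in[0,1)^n$. For sections $a$ with support in a fixed compact set and bounded in $C^\infty$, one has:
\begin{enumerate}
\item[(K1)] $\cK a$ is tempered and essentially supported in the projection of that compact set, and $\|\cK a\|=\|a\|_{L^2(\La)}+O(h)$.
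\item[(K2)] There are differential operators $R_l$ on $\La$ such that, for all $N$,
\[
P\cK a=\cK\Big(-2ih\cX a+\sum_{l=2}^Nh^lR_la\Big)+O_{L^2}(h^{N+1})\,.
\]
\item[(K3)] Over an open set where $\La$ is a finite disjoint union of graphs of differentials $dS_j$, one has locally $\cK a=\sum_je^{iS_j/h}(J_ja_j+O(h))$. Here $a_j$ is the restriction of $a$ to the $j$th sheet in a flat unitary trivialization, $J_j>0$ is smooth, and the remainders are $O(h)$ in $C^\infty$.
\end{enumerate}

\begin{proposition}\label{P.Q}
Given $\de>0$, there are a compact set $Z_0$ with $\vol Z_0<\de$, a sequence $h\to0$ and a real tempered family $Q$ such that $PQ$ is negligible and $\esupp Q\subset Z_0$. Moreover, there are a coordinate ball $O\subset Z_0$, of diameter less than a quarter of the injectivity radius, and constants $d$ and $c>0$ such that near $\overline O$
\begin{equation}\label{order}
|(h\pd)^\al Q|\leq C_\al\quad\text{for all }\al\,,\qquad\max_{|\al|\leq d}|(h\pd)^\al Q|\geq c\,.
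\end{equation}
\end{proposition}

\begin{proof}
Consider the elliptic geodesic in the definition of $\cE_0$. By the KAM theorem~\cite{Po,La93}, the fixed point of its Poincar\'e map is accumulated by smooth invariant $(n-1)$-tori on which the map is smoothly conjugate to a Diophantine translation. On such a torus the return time is cohomologous to a constant. Its flow-out is therefore an $n$-torus $\La\subset S^*M$ with angles $\te$ in which $\cX=\om\cdot\pd_\te$, where $\om$ is Diophantine. The symplectic form restricts to an exact form with constant coefficients, so $\La$ is Lagrangian. We take $\La$ so close to the periodic orbit that $Z_0:=\pi(\La)$ has volume less than $\de$ and $\La$ is disjoint from its image under $\xi\mapsto-\xi$.

We solve $(P-E)\cK(e^{i\be\cdot\te}a)=0$ in formal series $a=1+\sum_{l\geq1}h^la_l$ and $E=\sum_{l\geq1}h^lE_l$. By (K2), $E_1=2\om\cdot\be$, and the remaining equations read
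\[
-2i\om\cdot\pd_\te a_l=E_{l+1}+f_l\,,
\]
with $f_l$ determined by the previous terms. We choose $E_{l+1}$ so that the right side has mean zero and solve using the Diophantine condition. The solutions are bounded uniformly in $\be$. Borel summation gives $E=O(h)$ and a family $Q_\CC$, with norm bounded below, such that $(P-E)Q_\CC$ is negligible. Since $P$ is symmetric, $\Imag E=O(h^\infty)$, and we may take $E$ real. Replacing $h$ by $h(1+E)^{-1/2}$ we get $E=0$. Set $Q:=\Real Q_\CC$.

A Lagrangian family of Jacobi fields has isolated focal points, so $\pi|_\La$ is a local diffeomorphism somewhere. By Sard's theorem its image contains a regular value, and we let $O$ be a small ball around it. By (K3), near $\overline O$ the function $Q$ is a finite sum $\sum_jb_je^{iS_j/h}$, with $b_j$ bounded in $C^\infty$ and bounded away from zero. Here the complex conjugate terms are included, and the covectors $dS_j(x)$ are distinct by the choice of $\La$. The first bound in~\eqref{order} follows. For the second, let $p_x$ be a polynomial equal to $1$ at $dS_1(x)$ and to $0$ at the other $dS_j(x)$, with degree and coefficients bounded uniformly in $x$. Then $|p_x(-ih\pd)Q(x)|=|b_1(x)|+O(h)$.
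\end{proof}

From now on $h$ runs over this sequence. The function $Q$ need not be transverse on $O$, but errors in $O$ can be moved away from its zeros.

\begin{proposition}\label{P.move}
Let $v$ be real and tempered, with $\esupp Pv\subset O$. There are real tempered families $v^\sharp$ and $f^\sharp$ such that $\esupp(v-v^\sharp)\subset O$, $Pv^\sharp-f^\sharp$ is negligible, and $|Q|\geq c'h^d$ on $\supp f^\sharp$ for some $c'>0$.
\end{proposition}

\begin{proof}
Up to a negligible term, $Pv$ equals a family $f$ supported in a fixed compact subset of $O$. With a partition of unity write $f=\sum_\nu f_\nu$, where $|f_\nu|\leq|f|$ and $f_\nu$ is supported within distance $Ch^2$ of the point $p_\nu$ of the lattice $h^2\ZZ^n$. By~\eqref{order}, for $|z|\leq1$ the function $Q(p_\nu+h^2z)$ differs by $O(h^{d+1})$ from a polynomial of degree at most $d$ whose largest coefficient is at least a constant times $h^d$. By compactness of the unit sphere in this space of polynomials, there is a ball of radius $c'h^2$, centered at a point $x_\nu$ with $|x_\nu-p_\nu|\leq h^2$, on which $|Q|\geq c'h^d$.

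Given $m$, choose real functions $\vartheta_\al\in C_c^\infty(\{|z|<c'\})$ with $\int z^{\al'}\vartheta_\al\,dz=\de_{\al\al'}$ for $|\al|,|\al'|<m$. Define $f^\sharp:=\sum_\nu f_\nu^\sharp$, where
\[
f^\sharp_\nu(x):=\sum_{|\al|<m}\vartheta_\al\Big(\frac{x-x_\nu}{h^2}\Big)\int z^\al f_\nu(x_\nu+h^2z)\,dz\,.
\]
Then $\|f^\sharp\|_{C^l}\leq C_{m,l}h^{-2l}\|f\|_{C^0}$. The moments of $f_\nu-f_\nu^\sharp$ of order less than $m$ vanish, so Taylor's formula gives, for every smooth $u$,
\[
|\langle f-f^\sharp,u\rangle|\leq C_mh^{2m}\|f\|_{C^0}\|u\|_{C^m}\,.
\]
Take $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$. The norm of $\chi(P):L^2\to C^m$ is $O(h^{-m-n})$, and by duality
\[
\|\chi(P)(f-f^\sharp)\|\leq C'_mh^{m-n}\|f\|_{C^0}\,.
\]
Now let $m=m(h)\to\infty$ so slowly that $C'_m$ and the $C_{m,l}$ with $l\leq m$ are at most $h^{-1}$. Then $f^\sharp$ is tempered and $\chi(P)(f-f^\sharp)$ is negligible. The function $P^{-1}(1-\chi(P))$ of $P$ is a semiclassical pseudodifferential operator, so it preserves tempered families and does not enlarge essential supports. Hence
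\[
v^\sharp:=v-P^{-1}(1-\chi(P))(f-f^\sharp)
\]
has the required properties.
\end{proof}

Next we set up the rule for adding layers. Put $s:=k+n$ and fix $N_0\geq0$ with $\|Q\|_{C^{s+2}}=O(h^{-N_0})$. A real tempered family $U$ is \emph{admissible} if $\|U-Q\|_{C^{s+2}}=O(h^{d+1})$ and $PU=f+r$, where $r$ is negligible, $U$ is transverse on $\supp f$, and
\begin{equation}\label{adm}
\|f/\rho_U\|_{C^{s+2}}=O(h^{N_0+3})\,.
\end{equation}
Thus $Q$ is admissible. A real tempered family $v$ is a \emph{layer} for $U$ if $Pv=f'+r'$, with $r'$ negligible and $U$ transverse on $\supp f'$. This is the case if $U$ is transverse on a neighborhood of $\esupp Pv$. Also, the family $v^\sharp$ of Proposition~\ref{P.move} is a layer for every admissible $U$. Finally, real families $v_1,\dots,v_m$ \emph{span} on a compact set $K$ if the maps
\[
\RR^m\ni a\mapsto\sum_ia_i\big(v_i(x),\nabla v_i(x)\big)\in\RR\times T_xM\,,\qquad x\in K\,,
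\]
have right inverses with norm bounded by a fixed power of $h^{-1}$.

\begin{proposition}\label{P.layer}
Let $U$ be admissible and transverse on $T$, and let $v_1,\dots,v_m$ be layers for $U$. If $B$ is large enough, then
\[
U':=U+h^B\sum_ia_iv_i
\]
is admissible and transverse on $T$ for any choice of $a=a(h)\in[-1,1]^m$. If the $v_i$ span on $K$, one can choose $a(h)$ so that $U'$ is also transverse on $K$.
\end{proposition}

\begin{proof}
Write $PU=f+r$ and $Pv_i=f_i+r_i$ as above. There is $\kappa$ such that $\rho_U\geq h^\kappa$ on the union of $T$, $\supp f$ and the $\supp f_i$. For large $B$ we have $\rho_{U'}\geq\frac12h^\kappa$ there, and the quotient rule gives
\[
\bigg\|\frac{f+h^B\sum_i a_if_i}{\rho_{U'}}-\frac f{\rho_U}\bigg\|_{C^{s+2}}=O(h^{B-N})
\]
with $N$ independent of $B$ and $a$. This proves the first assertion.

For the second, enlarge $N$ so that $h^{-N}$ bounds both the right inverses and the Lipschitz constant of $\rho_{U'}^{1/2}$. Given small $\eta>0$, take an $\eta h^N$-net of $K$ with $O((\eta h^N)^{-n})$ points. At each of them, the set of $a\in[-1,1]^m$ for which $\rho_{U'}^{1/2}\leq2\eta$ has measure $O((\eta h^{-B-N})^{n+1})$. The union of these sets has measure less than $1$ if $\eta$ is a high enough power of $h$. For $a$ outside it, $\rho_{U'}^{1/2}\geq\eta$ on $K$.
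\end{proof}

Most of our layers will be beams. Let $W\subset M$ be open. A \emph{chord of $W$ through $x$} is a unit speed geodesic $\ga:[t_-,t_+]\to M$, with $t_-<0<t_+$, which has both ends in $W$, has an injective lift to $S^*M$, and satisfies $\ga(t)=x$ exactly when $t=0$. Let $Y$ be the open unit ball of $\RR^{n-1}$.

\begin{proposition}\label{P.beam}
Given a chord of $W$ through $x$, there is a smooth map $\Gamma:[t_-,t_+]\times2\overline Y\to M$ which defines coordinates $(t,y)$ near the closure of an arbitrarily small neighborhood $D=\Gamma((-t_0,t_0)\times Y)$ of $x$, and which has the following property. For each real $\al\in C_c^\infty(2Y)$ there is a tempered family $v_\al$ with
\[
\esupp v_\al\subset\Gamma([t_-,t_+]\times\supp\al)\,,\qquad\esupp Pv_\al\subset W\,,
\]
which near $\overline D$ has the form
\begin{equation}\label{wkb}
v_\al=e^{it/h}\big(J(t,y)\,\al(y)+O(h)\big)\,,\qquad J>0\,.
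\end{equation}
The real and imaginary parts of finitely many $v_\al$ span on $\overline D$. Furthermore, if $W$ is nonempty, there is a chord of $W$ through almost every point of $M$.
\end{proposition}

\begin{proof}
Parametrize by $y\in2\overline Y$ a small piece of hypersurface through $x$ orthogonal to $\ga$, and let $\Gamma(\cdot,y)$ be its unit speed normal geodesics. If the piece is small enough, their lifts form an embedded contractible Lagrangian submanifold on which $\cX=\pd_t$, and their ends lie in $W$. Since $\ga$ visits $x$ only once, we can also arrange that near $\overline D$ this submanifold has a single sheet, the graph of $dt$. We solve the transport equations given by (K2) by integrating in $t$ from $t=0$, with leading term $\al(y)$. All terms vanish for $y\notin\supp\al$. We take a Borel sum, multiply it by a cutoff in $t$ which differs from $1$ only near $t_\pm$, and apply $\cK$. The stated properties of $v_\al$ follow from (K1)--(K3).

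Let $\al_0=1$ near $\overline Y$ and $\al_i:=y_i\al_0$. At a point $(t',y')$ of $\overline D$, consider the real and imaginary parts of $e^{-it'/h}v_{\al_0}$ and the real parts of $e^{-it'/h}(v_{\al_i}-y_i'v_{\al_0})$. Up to $O(h)$, their jets $(u,h\pd_tu,\pd_yu)$ are $(J,0,\pd_yJ)$, $(0,J,0)$ and $(0,0,J\pd_yy_i)$. These form a basis, uniformly on $\overline D$, which proves the spanning property.

There are countably many closed geodesics, and a nonclosed geodesic has countably many self-intersection times. By Fubini's theorem and the invariance of $\mu$, almost every unit covector therefore generates a nonclosed geodesic which visits its base point only once. By Poincar\'e recurrence, almost every geodesic that meets $W$ does so at both positive and negative times. At each point of $M$, the directions of the geodesics meeting $W$ form a nonempty open set. The last assertion follows from Fubini's theorem.
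\end{proof}

We apply this with $W=O$, and call $D$ a \emph{box} if in addition $\overline D\cap\overline O=\emptyset$. The union $\cD$ of all boxes is open and has full measure in $M\setminus\overline O$. By Proposition~\ref{P.move}, the real and imaginary parts of the beams of a box become layers for any admissible family after a correction that is negligible outside $O$.

\begin{proposition}\label{P.grating}
Given $\tau>0$, there are an admissible family $U$ with $\vol(\esupp U)<2\de$ and a fixed open set $T$ on which $U$ is transverse, such that
\[
\cG:=\{\zeta\in S^*M:\pi\varphi_t(\zeta)\in T\text{ for some }t\in(0,\tau)\}
\]
satisfies $\mu(\cG)>1-4\de$.
\end{proposition}

\begin{proof}
Choose boxes $D_1,\dots,D_m$ which cover $M\setminus Z_0$ up to a set of volume less than $\de$. Starting from $U_0:=Q$ and $Z_0$, we construct admissible families $U_j$, increasing compact sets $Z_j\supset\esupp U_j$ with $\vol(Z_j\setminus Z_{j-1})<\de/m$, and open sets $T_j$. We require that $U_j$ be transverse on $T_1\cup\dots\cup T_j$. We also require that the geodesics starting in $D_j\setminus Z_{j-1}$ meet $T_j$ at some time in $(0,\tau)$, except for a set of $\mu$-measure less than $\de/m$.

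At the $j$th step we use the beam of $D_j$ with profile
\[
\al(y):=\al_0(y)\,\chi_q(y_1)\,,
\]
where $\chi_q$ equals $1$ on $q^{-1}\ZZ$ and is supported within distance $q^{-2}$ of this set. Put $Z_j:=Z_{j-1}\cup\Gamma([t_-,t_+]\times\supp\al)$. Since $\Gamma$ is Lipschitz, the added volume is $O(1/q)$. Consider the open set
\[
T_j':=(D_j\setminus Z_{j-1})\cap\{\al\neq0\}\,.
\]
Almost every geodesic starting in $D_j\setminus Z_{j-1}$ has $\dot y_1\neq0$ initially, and then it meets $T_j'$ during $(0,\tau)$ for all large $q$. We can thus fix $q$ so that both the added volume and the exceptional measure are less than $\de/m$. The latter bound persists for some open set $T_j$ with compact closure in $T_j'$.

Now set $U_j:=U_{j-1}+h^B(\Real v_\al)^\sharp$, with $B$ as in Proposition~\ref{P.layer}. This family is admissible and remains transverse on the earlier sets $T_i$. Near $\overline{T_j}$ it equals $h^B\Real v_\al$ up to a negligible term, so it is transverse on $T_j$ by~\eqref{wkb}.

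Finally take $U:=U_m$ and $T:=\bigcup_jT_j$. A unit covector outside $\cG$ is based in $Z_m$, or is based outside $Z_0\cup\bigcup_jD_j$, or is exceptional at some step. These cases have measure less than $2\de$, $\de$ and $\de$.
\end{proof}

\begin{proposition}\label{P.repair}
Let $T$ be as above and let $w$ be a diffuse wave with $\|Pw\|\leq Lh$. There is a real tempered family $w_*$ with $\esupp Pw_*\subset T$ and
\[
\limsup_{h\to0}\|w_*-w\|\leq3\sqrt\de+(L+1)\sqrt\tau\,.
\]
\end{proposition}

\begin{proof}
Put $\ell:=\sqrt\tau$. The open set $\varphi_{-\ell}\cG\cap\varphi_{\ell+\tau}\cG$ contains a compact set of measure greater than $1-9\de$. Each orbit starting there lies over $T$ at some time in $(\ell,\ell+\tau)$ and at some time in $(-\ell-\tau,-\ell)$. By compactness there are finitely many nonnegative $a_i\in C_c^\infty(T^*M)$, whose sum $a$ is at most $1$ and equals $1$ on this compact set, and cutoffs $\chi_i\in C_c^\infty((-\ell-\tau,\ell+\tau);[0,1])$ equal to $1$ on $[-\ell,\ell]$, such that
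\[
\pi\varphi_t(\supp a_i)\subset T\quad\text{for all }t\in\supp\chi_i'\,.
\]
Define
\[
w_*:=\Real\frac1{2\ell}\sum_i\int\chi_i(t)\,e^{-itP/2h}\Op(a_i)w\,dt\,.
\]
This family is tempered because the propagator preserves Sobolev norms. Integrating by parts, $Pw_*$ is given by the same formula with $-2ih\chi_i'$ in place of $\chi_i$. By Egorov's theorem~\cite{Zw}, $e^{-itP/2h}\Op(a_i)w$ is negligible away from $\pi\varphi_t(\supp a_i)$, uniformly for bounded $t$. Hence $\esupp Pw_*\subset T$.

For $|t|\leq\ell$ the sum of the integrands is $e^{-itP/2h}\Op(a)w$. By~\eqref{diffuse}, its distance to $w$ is at most
\[
\|(1-\Op(a))w\|+\frac{\ell}{2h}\|Pw\|\leq3\sqrt\de+L\ell+o(1)\,.
\]
For the other values of $t$ the sum has norm at most $1+o(1)$, again by~\eqref{diffuse}. These values contribute at most $\tau/\ell+o(1)$ to $w_*$.
\end{proof}

It remains to turn an admissible family into an eigenfunction. We first show how to make an eigenvalue simple while keeping a chosen eigenfunction, including the version needed in Section~\ref{S.dom}.

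\begin{proposition}\label{P.split}
Fix $h$ and a smooth real function $V$, and let $\psi\neq0$ be a real element of $\ker(P-V)$. After an arbitrarily $C^\infty$-small change of $V$, the kernel is spanned by a single function, arbitrarily close to $\psi$. The same holds for the Dirichlet kernel of $P$ on a domain in $\cC$ under small changes of the domain, closeness being uniform on a given compact subset.
\end{proposition}

\begin{proof}
Suppose that the real kernel $E$ has dimension $m>1$. By iteration, it suffices to lower $m$. For a smooth real $f$, let $\Pi_f$ be the symmetric operator on $E$ with $\langle\Pi_fv,v'\rangle=\int fvv'$. By unique continuation $\psi v\not\equiv0$ for $v\in E\setminus\{0\}$, so $f\mapsto\Pi_f\psi$ maps onto $E$. Choose $f_1,\dots,f_m$ such that the $\Pi_{f_i}\psi$ form a basis.

We claim that there is $f_0$ with $\Pi_{f_0}\psi=0$ and $\Pi_{f_0}\neq0$. Otherwise, by linear algebra, each product $vv'$ of elements of $E$ would equal $\psi v''$ for some $v''\in E$. On a ball where $\psi\neq0$, the quotients $v/\psi$ would form a finite-dimensional algebra of continuous functions. Each would satisfy a polynomial equation and so be constant. By unique continuation this contradicts $m>1$.

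Now add $\sum_{i=0}^mt_if_i$ to $V$. By perturbation theory~\cite{Ka}, a smooth family of isometries, starting at the identity, identifies $E$ with the spectral subspace of the eigenvalues near $0$. The operator becomes a symmetric matrix
\[
A(t)=-\sum_it_i\Pi_{f_i}+O(|t|^2)\,.
\]
The implicit function theorem solves $A(t)\psi=0$ with $t_i=O(t_0^2)$ for $i\geq1$. For small $t_0\neq0$ we have $A(t)=-t_0\Pi_{f_0}+O(t_0^2)\neq0$, so the dimension of the kernel has dropped.

For a domain, we displace the boundary by $\sum_it_if_i$ along the outer normal $\nu$. Hadamard's formula gives the same expansion with $\langle\Pi_fv,v'\rangle=h^2\int_{\pd\Om}f\,\pd_\nu v\,\pd_\nu v'$. Since $v\in E$ is determined by $\pd_\nu v$ on any boundary arc, the argument applies with $\pd_\nu v$ in place of $v$.
\end{proof}

\begin{proposition}\label{P.exact}
Let $U$ be admissible and transverse on all of $M$. There are metrics $g_h$ conformal to $g$, with $\|g_h-g\|_{C^k}=O(h)$, for which $h^{-2}$ is a simple eigenvalue with an eigenfunction equal to $(1+O(h))U+O(h^\infty)$ uniformly on $M$.
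\end{proposition}

\begin{proof}
Set $b:=PU/(2h^2\rho_U)$. By~\eqref{adm} and transversality, $\|b\|_{C^{s+2}}=O(h^{N_0+1})$. In $P(U+bU^2)$ the terms containing $|\nabla U|^2$ cancel, leaving
\[
P(U+bU^2)=U\,\big[(2h^2-1)bU-h^2(U\De b+4\nabla b\cdot\nabla U+2b\De U)\big]\,.
\]
Both $bU$ and the bracket are $O(h)$ in $C^s$. Therefore $u:=(1+bU)U$ satisfies $Pu=Vu$ with $V$ smooth and $\|V\|_{C^s}=O(h)$. By Proposition~\ref{P.split}, after changing $V$ and $u$ by $O(h^\infty)$ we may assume that $u$ spans $\ker(P-V)$.

If $n=2$ we take $g_h:=(1+V)g$. If $n\geq3$, put $p:=4/(n-2)$ and $g_h:=(1+z)^pg$. For every function $v$,
\[
\De_{g_h}\frac v{1+z}=(1+z)^{-p-1}\Big(\De v-\frac{\De z}{1+z}\,v\Big)\,.
\]
So division by $1+z$ maps $\ker(P-V)$ onto $\ker(h^2\De_{g_h}+1)$ provided that $(1+z)^p-h^2\De z/(1+z)=1+V$, that is,
\[
(-h^2\De+p)z=V(1+z)-\big[(1+z)^{p+1}-1-(p+1)z\big]\,.
\]
On the algebra $H^s(M)$, normed spectrally, the inverse of $-h^2\De+p$ has norm at most $1/p$. The contraction principle yields a solution with $\|z\|_{H^s}=O(h)$. It is smooth by elliptic regularity, and $H^s\subset C^k$.
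\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.man}]
Choose $\de$ and $\tau$ so that $2\de$ and the bound in Proposition~\ref{P.repair} are less than $\ep$. Let $U$ and $w_*$ be given by Propositions~\ref{P.grating} and~\ref{P.repair}, and let $Z$ be a compact neighborhood of $\esupp U$ with $\vol Z<\ep$. As $w_*$ is a layer for $U$, we can fix $B$ such that $U+h^Bw_*$ is admissible.

There is a chord of $\cD$ through \emph{every} $x\in M$. Indeed, by the bound on the diameter of $O$, the vectors $\xi\in T_xM$ shorter than half the injectivity radius with $\exp_x(\pm\xi)\notin\overline O$ form a nonempty open set, and for almost all of them both points lie in $\cD$. By Proposition~\ref{P.beam} and compactness, there are real tempered families $v_1,\dots,v_m$ which span on $M$ and satisfy $\esupp Pv_i\subset\cD$. Let $K\subset\cD$ be a compact neighborhood of these essential supports.

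Finitely many boxes cover $K$, and their corrected beams are layers which span on $K$. Adding them as in Proposition~\ref{P.layer}, we obtain an admissible family which is transverse on $K$. The $v_i$ are layers for this family. A second application of Proposition~\ref{P.layer} gives an admissible $U'$ which is transverse on $M$. Taking the two new exponents large enough, we have uniformly
\[
U'=U+h^Bw_*+O(h^{B+1})\,.
\]
Apply Proposition~\ref{P.exact} to $U'$ and let $\psi_h$ be $h^{-B}$ times the resulting eigenfunction. Outside $Z$ we get $\psi_h=(1+O(h))w_*+O(h)$, and the theorem follows.
\end{proof}

\section{A global inverse localization theorem on convex domains}\label{S.dom}

On a planar domain only the boundary can be perturbed. In exchange, we can work throughout with exact solutions of $Pu=0$, and the approximation is uniform.

\begin{theorem}\label{T.dom}
Let $\Om\in\cC$ and let $\phi$ be a real monochromatic wave on $\RR^2$ with $|\phi(y)|\leq C(1+|y|)^p$ for some positive integer $p$. Fix a compact set $K\subset\Om$ and an integer $k\geq3$. Along a sequence $h\to0$ there are domains $\Om_h\in\cC$, whose boundaries are normal graphs over $\pd\Om$ of $C^k$ norm $O(h)$, and Dirichlet eigenfunctions $\psi_h$ of $\Om_h$ with simple eigenvalue $h^{-2}$, such that
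\[
\Big\|\psi_h-\phi\Big(\frac\cdot h\Big)\Big\|_{C^0(K)}=O(h)\,.
\]
\end{theorem}

We need Lazutkin's whispering gallery quasimodes in the following form.

\begin{proposition}\label{P.gallery}
Along a sequence $h\to0$ there are real solutions of $PQ=0$ in $\RR^2$ such that $Q|_K=O(h^\infty)$, $Q|_{\pd\Om}$ is negligible, and $|(h\pd)^\al Q|\leq C_\al$ near $\pd\Om$. Moreover, $q:=\pd_\nu Q|_{\pd\Om}$ and its derivative with respect to arc length satisfy
\begin{equation}\label{q}
h|q|+h^2|q'|\geq c>0\,.
\end{equation}
\end{proposition}

\begin{proof}
By Lazutkin's theorem~\cite{La73,La93}, arbitrarily near $\pd\Om$ there are smooth strictly convex caustics on whose tangent lines the billiard map is smoothly conjugate to a Diophantine rotation. Fix one which encloses $K$ and whose tangents are never normal to $\pd\Om$. With $\xi(\vartheta):=(\cos\vartheta,\sin\vartheta)$, its clockwise tangent of direction $\xi(\vartheta)$ is the line $x\cdot\xi'(\vartheta)=\si'(\vartheta)$. Here $\si'(\vartheta)$ is the support function of the caustic at $\xi'(\vartheta)$, whose mean $\si_0$ is positive, and $\si$ is a primitive. Reparametrize $\vartheta=\vartheta(\te)$, preserving orientation, so that the billiard map is $\te\mapsto\te+\om$. For an integer $m$ define
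\[
Q_\CC(x):=h^{-1/2}\int_0^{2\pi}e^{iS(x,\te)/h+i\be\te}a(\te)\,d\te\,,\qquad S:=x\cdot\xi-\si\,,\quad\be:=\frac{\si_0}h-m\,.
\]
The integrand is periodic when $a$ is, and $PQ_\CC=0$. We shall keep $\be$ bounded and $a$ bounded in $C^\infty$. The critical points of $S(x,\cdot)$ correspond to the tangents through $x$. There are none for $x\in K$, and there are two nondegenerate ones for $x$ near $\pd\Om$. This gives the bounds on $K$ and near $\pd\Om$.

Let $x(\te)\in\pd\Om$ be the endpoint of the chord $\te$. The critical points for $x(\te)$ are $\te_-:=\te$ and $\te_+:=\te+\om$, with directions $\xi_\pm$ and critical values $S_\pm(\te)$. We have $S_\pm'=x'\cdot\xi_\pm\neq0$, so $S_+-S_-$ is constant by the law of reflection. Since $S_-(\te+\om)-S_+(\te)$ is the length of a chord and $S_-+\si_0\te$ is periodic, averaging gives
\[
S_+-S_-+\si_0\om=-L\,,
\]
where $L>0$ is the mean length of the chords. By stationary phase, up to negligible terms,
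\[
Q_\CC(x(\te))=Q_-+Q_+\,,\qquad Q_\pm=e^{iS_\pm/h+i\be\te_\pm}(A_\pm a)(\te_\pm)\,.
\]
Here $A_\pm$ are asymptotic series in $h$ of differential operators with coefficients polynomial in $\be$. Their leading terms are multiplications by nonvanishing functions of constant argument, independent of $\be$.

We solve $(A_+a)(\te+\om)=z\,(A_-a)(\te)$ in formal series $a=a_0(1+\sum h^jb_j)$ and $z=z_0(1+\sum h^jz_j)$. Each of $\log a_0,b_1,b_2,\dots$ must satisfy an equation $u(\te+\om)-u(\te)=f(\te)$, where $f$ is known up to an additive constant at our disposal. As $\om$ is Diophantine, these equations are solvable. Take Borel sums which are continuous in $(h,\be)$. Then $Q_++\zeta Q_-$ is negligible, with
\[
\zeta:=-z\,e^{-iL/h-im\om}\,.
\]
For each large $m$ we can choose $h^{-1}\in[m/\si_0,\,m/\si_0+4\pi/L]$ so that $\zeta>0$. This defines our sequence, and $\be$ is bounded along it.

Since $\xi_+\cdot\nu=-\xi_-\cdot\nu<0$, stationary phase also gives
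\begin{equation}\label{normal}
h\pd_\nu Q_\CC=i(1+\zeta)(\xi_-\cdot\nu)\,Q_-\,(1+O(h))\,,
\end{equation}
with a remainder that is $O(h)$ in $C^\infty$. Green's identity $\Imag\int_{\pd\Om}\overline{Q_\CC}\,\pd_\nu Q_\CC=0$ now reads
\[
(1-\zeta)\Big[(1+\zeta)\int_{\pd\Om}(\xi_-\cdot\nu)|Q_-|^2+O(h)\Big]=O(h^\infty)\,.
\]
Hence $\zeta=1+O(h^\infty)$ and $Q_\CC|_{\pd\Om}$ is negligible. We set $Q:=\Real Q_\CC$. The bound~\eqref{q} follows from~\eqref{normal} and $S_-'\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.dom}]
Put $w:=\phi(\cdot/h)$. The new boundary will be a nodal curve of a perturbation of $Q+h^Bw$. The difficulty is that the nodal lines of $Q$ cross $\pd\Om$, and each crossing must be kept intact.

Let $(s,\varrho)$ be arc length and signed distance near $\pd\Om$, and let $x_i=(s_i,0)$ be the zeros of $q$. By~\eqref{q} and $q''=O(h^{-3})$, they are at mutual distance at least $ch$, so there are $O(h^{-1})$ of them, and
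\begin{equation}\label{qlow}
|q(s)|\geq ch^{-2}\min\big\{h,\min_i|s-s_i|\big\}\,.
\end{equation}
Take polar coordinates $(R_i,\vartheta_i)$ centered at the exterior point $x_i+h^2\nu(x_i)$, with $\vartheta_i(x_i)=0$. For $l:=p+2$, let $Y_l$ be the Bessel function of the second kind and set
\[
G_i:=\frac{Y_l(R_i/h)}{Y_l(h)}\cos(l\vartheta_i)\,.
\]
This solves $PG_i=0$, with tempered bounds uniform in $i$, within distance $h^2/2$ of $\overline\Om$. We have $G_i(x_i)=1$. Since $|Y_l(h)|\geq ch^{-l}$, we also have $G_i=O(h^l)$ on $K$ and at the points $x_j$ with $j\neq i$. For $(c_i)$ in the cube $\max_i|c_i+w(x_i)|\leq1$, define
\[
u:=Q+h^B\Big(w+\sum_ic_iG_i\Big)\,.
\]
As $c_i=O(h^{-p})$, we obtain, uniformly on the cube,
\begin{equation}\label{values}
h^{-B}u=w+O(h)\ \text{ on }K\,,\qquad h^{-B}u(x_i)=c_i+w(x_i)+O(h)\,.
\end{equation}

In what follows $B$ is large, and $N$ denotes exponents independent of $B$. The function $\widetilde Q(s,\varrho):=Q(s,\varrho)-Q(s,0)$ vanishes on $\pd\Om$, and $u-\widetilde Q=O(h^{B-N})$ in $C^{k+4}(\{|\varrho|\leq h^2/2\})$. The equation $PQ=0$ shows that $\pd_\varrho^2Q(x_i)=O(h^\infty)$. With $r:=h^3$, it follows that
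\[
\widetilde v_i(X,Y):=\frac{\widetilde Q(s_i+rX,rY)}{r^2q'(s_i)}=XY+O(h^2)
\]
in $C^{k+4}$ on bounded sets. This function vanishes on $\{Y=0\}$ and is critical at the origin. The same rescaling $v_i$ of $u$ therefore has a unique critical point $(X_i,Y_i)$ near the origin, which is $O(h^{B-N})$ and depends continuously on $(c_j)$. The corresponding critical value of $u$ is $\kappa_i=u(x_i)+O(h^{2B-N})$. By~\eqref{values}, the map $(c_i)\mapsto(c_i-h^{-B}\kappa_i)$ sends the cube into itself. By Brouwer's theorem we can choose $(c_i)$ so that all the $\kappa_i$ vanish.

With this choice, Taylor's formula shows that
\[
(X,T)\mapsto X^{-2}\,v_i(X_i+X,\,Y_i+XT)
\]
is smooth for $|X|\leq2$, $|T|\leq1$. In $C^{k+1}$ it is within $O(h^{B-N})$ of $X^{-2}\widetilde v_i(X,XT)$, which is close to $T$ and vanishes at $T=0$. By the implicit function theorem, $u$ vanishes on a smooth graph $\varrho=f(s)$ over $|s-s_i|\leq r$, with $\|f\|_{C^k}=O(h^{B-N})$.

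Where $\min_i|s-s_i|\geq r/2$, the bound~\eqref{qlow} gives $|\pd_\varrho u|\geq crh^{-2}$ for $|\varrho|\leq cr$, with $c$ small. There $u(s,\cdot)$ has a unique zero $\varrho=f(s)$ in this interval, and $f$ obeys the same estimate. By uniqueness the graphs agree on the overlaps. For large $B$ they form the boundary of a domain $\Om_h\in\cC$ as in the statement, on which $\psi_h:=h^{-B}u$ is a Dirichlet eigenfunction. The approximation on $K$ is~\eqref{values}, and Proposition~\ref{P.split} makes the eigenvalue simple.
\end{proof}

\section{Proof of the main theorem}\label{S.main}

We first reduce~\eqref{berry} to countably many conditions. Fix bounded functions $F_1,F_2,\dots$ on the separable space $L^2_{\rm loc}(\RR^n)$ which determine weak convergence of probability measures, each Lipschitz for the $L^2$ norm on some ball $\BB_R\subset\RR^n$. It suffices to check~\eqref{berry} for these $F_l$ and a dense set of weights $a$. Indeed, for $a\geq0$ of integral one this gives convergence in $L^2_{\rm loc}$ of the law of $\psi_j^e$ under $a\,de$. The elliptic estimates $\|\psi_j^e\|_{C^r(\BB_R)}\leq C_{r,R}\|\psi_j^e\|_{L^2(\BB_{R+1})}$, valid for large $j$, make these laws tight in $C^\infty(\RR^n)$, so they converge there too.

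Let us start with domains. The field $\Phi$ is isotropic, and it is ergodic because its spectral measure has no atoms. Almost surely it is $O(1+|y|)$. By the ergodic theorem we can thus fix a sample $\phi$ of at most linear growth such that the functions $\phi(\cdot/h)$ satisfy~\eqref{berry} as $h\to0$, for all $F_l$ and all $a$, on every bounded domain. Let $\cU_m\subset\cC$ be the set of domains having a simple eigenvalue $\la>m$ with an eigenfunction $\psi$ such that
\[
|\psi(x)-\phi(\sqrt\la\,x)|<1/m\quad\text{whenever }x\in\Om\,,\ \dist(x,\pd\Om)\geq1/m\,.
\]
Simple eigenvalues and their eigenfunctions depend continuously on the domain, so $\cU_m$ is open. It is dense by Theorem~\ref{T.dom}. Every domain in $\bigcap_m\cU_m$ has a Berry sequence.

For manifolds, fix $g\in\cE_0$. We need a diffuse wave with the right statistics. Let $\chi\geq0$ be a nonzero Schwartz function whose Fourier transform is supported in a sufficiently small interval around $0$. Let $u_i$ be a real orthonormal basis of eigenfunctions with eigenvalues $E_i$, let $\xi_i$ be independent standard Gaussian variables, and set
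\[
w:=c\,h^{\frac{n-1}2}\sum_{E_i\leq2h^{-2}}\chi\big(\sqrt{E_i}-h^{-1}\big)^{1/2}\,\xi_i\,u_i\,.
\]
The classical asymptotics of the smoothed spectral projector~\cite{Ho,CH} state that, for a suitable $c>0$, the covariance of $w$ satisfies
\begin{equation}\label{cov}
C_h(x,x')=\cJ\big(\dist(x,x')/h\big)+o(1)\quad\text{uniformly on }M\times M\,.
\end{equation}
Since $\cJ$ vanishes at infinity, for frames $e,e'$ at distinct points the pair $(w^e,w^{e'})$ converges in law in $L^2_{\rm loc}$ to two independent copies of $\Phi$. Computing second moments, we find that
\begin{equation}\label{wberry}
\int_{FM}a(e)\,\big[F_l(w^e)-\EE F_l(\Phi)\big]\,de\to0
\end{equation}
in probability, for each $a$ and $l$. For $b\in C_c^\infty(T^*M)$, integrating~\eqref{cov} against the kernel of $\Op(b)$ gives $\EE\langle\Op(b)w,w\rangle\to\int b\,d\mu$. The variance of this quadratic form is at most $C\|C_h\|^2_{L^2(M\times M)}=o(1)$. Finally, the Weyl bound on unit intervals of frequencies gives $\EE\|Pw\|^2=O(h^2)$. By Chebyshev's inequality and a diagonal argument, we can select one sample for each small $h$ so as to obtain a diffuse wave satisfying~\eqref{wberry} for all $a$ and $l$.

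Fix a sequence $a_1,a_2,\dots$ which is uniformly dense among the compactly supported continuous functions on the bundle of all linear frames of $M$. Let $\cU_m\subset\cE(M)$ now be the set of metrics having a simple eigenvalue $\la>m$ with an eigenfunction $\psi$ such that
\begin{equation}\label{Um}
\bigg|\int_{FM}a_i(e)\,\big[F_l(\psi^e)-\EE F_l(\Phi)\big]\,de\bigg|<\frac1m\qquad\text{for }i,l\leq m\,.
\end{equation}
This set is open. To see that it is dense, apply Theorem~\ref{T.man} to $g\in\cE_0$ and the wave $w$ just selected, with $k$ arbitrary. For a $g$-orthonormal frame $e$, let $\tilde e$ be the proportional $g_h$-orthonormal frame, and compute the rescalings at $\tilde e$ with the metric $g_h$. Note that $d\tilde e=(1+O(h))\,de$. Choose $R$ so that $F_1,\dots,F_m$ are Lipschitz on $L^2(\BB_R)$.

Let $Z'$ be a neighborhood of $Z$ with $\vol Z'<\ep$. By Liouville's theorem, for fixed $y$ the point $\exp_x(h\,ey)$ is uniformly distributed on $M$, for either metric. Hence for small $h$
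\[
\int_{\{x\notin Z'\}}\|\psi_h^{\tilde e}-w^{\tilde e}\|^2_{L^2(\BB_R)}\,d\tilde e\leq C_R\,\ep^2\,.
\]
Moreover, $w^{\tilde e}$ is the composition of $w^e$ with a map that tends to the identity in $C^1(\BB_R)$, uniformly in $e$. Therefore
\[
\int_{FM}\|w^{\tilde e}-w^e\|^2_{L^2(\BB_R)}\,de\leq o(1)\,h^2\|\nabla w\|^2=o(1)\,.
\]
Together with~\eqref{wberry}, this bounds the left side of~\eqref{Um} for $(g_h,\psi_h)$ by $C_m\ep+o(1)$. So $g_h\in\cU_m$ when $\ep$ and then $h$ are small, and $\cU_m$ is dense. Every metric in $\bigcap_m\cU_m$ has a Berry sequence, and Theorem~\ref{T.main} is proved.

\begin{proof}[Proof of Corollary~\ref{C.nodal}]
Let $\psi_j$ be a Berry sequence. Finite combinations of translates of $\cJ(|\cdot|)$ are dense among monochromatic waves (see~\cite[Proposition 2.2]{EPT}, whose proof works on any ball). Hence the support of the law of $\Phi$ is the space of all monochromatic waves.

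(1) Let $\mathcal V\subset C^\infty(\RR^n)$ be an open set containing a monochromatic wave. Take a continuous $F$ with values in $[0,1]$ which is positive exactly on $\mathcal V$, so that $\EE F(\Phi)>0$. By density, \eqref{berry} holds for all $a\in L^1(F\MM)$. Let $a$ be the indicator of the set of frames for which $\psi_j^e\in\mathcal V$ only finitely often. Dominated convergence shows that this set is null. Letting $\mathcal V$ run over a countable base proves the claim for almost every frame. If it holds for one frame at $x$, it holds for all, by rotating $\phi$.

(2) There is a monochromatic wave with a regular nodal component which is the image of $\Sigma$ under a diffeomorphism of $\RR^n$; see~\cite[Remark A.2]{EP} and~\cite{CS}, or take $\cJ(|\cdot|)$ if $n=2$. By the implicit function theorem, all functions in a $C^1(\BB_R)$-neighborhood of it have such a component in $\BB_R$, for some $R$. By~\eqref{berry}, for large $j$ the function $\psi_j^e$ lies in this neighborhood for a set of frames of measure at least $c>0$, with $c$ depending only on $\Sigma$. Each of these frames is based within distance $Rh_j$ of a component of the required type and of diameter at most $2Rh_j$, where $h_j:=\la_j^{-1/2}$. One component accounts for a volume $O(R^nh_j^n)$ of base points, which gives the bound.

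(3) If $D_j(x)$ is the nodal domain of $\psi_j$ containing $x$, then $h_j^n$ times the number of nodal domains equals
\begin{equation}\label{count}
\int_\MM\frac{h_j^n}{|D_j(x)|}\,dx\,.
\end{equation}
By the Faber--Krahn inequality the integrand is bounded by a constant $C$, which we can take to bound $|D_0|^{-1}$ too. For a function $\phi$ with $\phi(0)\neq0$, let $D$ be the component of $\BB_R\cap\{\phi\neq0\}$ containing $0$, and put $F_R^+(\phi):=\min\{C,|D|^{-1}\}$. Let $F_R^-(\phi):=F_R^+(\phi)$ if $\overline D\subset\BB_R$, and $F_R^-(\phi):=0$ otherwise. If $\phi(0)=0$, put $F_R^+:=C$ and $F_R^-:=0$. Away from the boundary, the integrand in~\eqref{count} lies between $F_R^-(\psi_j^e)-o(1)$ and $F_R^+(\psi_j^e)+o(1)$.

Almost surely $\Phi(0)\neq0$ and $0$ is a regular value of $\Phi$. At such a function $F_R^+$ is upper semicontinuous and $F_R^-$ is lower semicontinuous. Thus every limit point of~\eqref{count} lies between $|\MM|\,\EE F_R^-(\Phi)$ and $|\MM|\,\EE F_R^+(\Phi)$. As $R\to\infty$, both expectations tend to $\nu_n$, provided that the nodal domains of $\Phi$ of finite volume are almost surely bounded.

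To check this last point, let each such domain $D$ send mass $|D\cap A|/|D|$ from each unit lattice cube $A$ to each lattice cube $A'$ that $D$ meets. The mass received by $A'$ is at most the number of nodal domains meeting $A'$. This is at most the number of critical points of the restrictions of $\Phi$ to the faces of $A'$ of all dimensions, which has finite mean by the Kac--Rice formula. By stationarity, the mass sent by $A$ has the same finite mean. So each $D$ meets finitely many cubes. Finally, $\nu_n>0$ because, by the support property, $D_0$ is bounded with positive probability.
\end{proof}

\section{Final remark: metrics with an elliptic closed geodesic}\label{S.final}

For a generic metric the spectrum is simple~\cite{Uh}, and the multipliers of every prime closed geodesic are simple~\cite{An,KT}. Corollary~\ref{C.ex} is therefore a consequence of Theorem~\ref{T.main} and the following facts, which are known or follow from standard arguments.

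\begin{proposition}
The set $\cE(M)$ is $C^\infty$-dense among the metrics on $\SS^n$ with sectional curvatures in $(\frac9{16},1)$, and in a neighborhood of each flat metric on $\TT^n$. It is $C^2$-dense among all metrics on $\SS^2$ and $\TT^2$, and $C^1$-dense among all metrics on any $M$.
\end{proposition}

\begin{proof}
A sphere with this pinching has a closed geodesic with all multipliers of modulus one, by a theorem of Ballmann, Thorbergsson and Ziller~\cite{BTZ}. The statement for $\SS^2$ and $\TT^2$ is in~\cite{CO} and~\cite[Corollary 1.1]{CM}.

Let $g$ be a generic metric close to a flat one on $\RR^n/\ZZ^n$. For nearby $q,q'\in\RR^{n-1}$, let $S(q,q')$ be the distance from $(q,0)$ to $(q',1)$ in the universal cover. It is a generating function of the return map to $\{x_n=0\}$, and it is $C^2$-close to a function $S_0(q'-q)$ with positive definite Hessian. A maximum of the periodic function $S(q,q)$ gives a closed geodesic, whose multipliers are the zeros of $\det H(z)$, with
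\[
H(z):=S_{qq}+S_{q'q'}+zS_{qq'}+z^{-1}S_{qq'}^T\,.
\]
For $|z|=1$ this matrix is Hermitian. At $z=1$ it is the Hessian of $S(q,q)$, which is negative definite by nondegeneracy. At $z=-1$ it is close to $4\,{\rm Hess}\,S_0$, so it is positive definite. Each of its $n-1$ eigenvalues therefore vanishes somewhere on the upper half circle. With their conjugates, these zeros account for all $2n-2$ multipliers, and $g\in\cE(\TT^n)$.

Finally, any metric $g$ has a prime closed geodesic $\ga$, of length $L$ say. Let $0\leq\chi\leq1$ be a function on $\ga$ vanishing near its self-intersections, and let $\chi_0$ be a cutoff equal to $1$ near $0$. In Fermi coordinates $(t,y)$ set $f:=-\frac12R^2\chi(t)|y|^2\chi_0(|y|/r)$. The metrics $e^{2f}g$ tend to $g$ in $C^1$ as $r\to0$. They have $\ga$ as a geodesic, with Jacobi equation $J''+(K+R^2\chi)J=0$, where $K$ is the curvature operator of $g$. As $\chi\to1$ in $L^1$, the monodromy tends to that of $J''+(K+R^2)J=0$. In the variable $J-iJ'/R\in\CC^{n-1}$, the latter is $e^{iRL}A+O(1/R)$, where $A$ is the orthogonal holonomy of $\ga$. Fix the value of $e^{iRL}$ so that the spectrum of $e^{iRL}A$ is disjoint from its conjugate. By Krein's stability theorem~\cite[\S42]{Ar}, all nearby symplectic matrices have their spectrum on the unit circle. Choosing $R$, $\chi$ and $r$ in this order, and perturbing to make the multipliers simple, we obtain a metric in $\cE(M)$ as $C^1$-close to $g$ as we wish.
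\end{proof}

\end{document}
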